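\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QQ}{\mathcal{Q}}
\DeclareMathOperator{\price}{price}

\begin{document}

\title[Block-Monotone Subsequences]
{Optimal Selection of Block-Monotone Subsequences from a Binary Word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Newman and Ruhl showed that if every suffix of a binary word of length $n$ has at
least as many $\lb$'s as $\la$'s, then the word has a subsequence of length at least
$(2-\sqrt2)n$ in which each run of $\la$'s is followed by at least as many $\lb$'s.
They left the best constant open. We prove that it is $2-\sqrt2$, and that the length
which can be guaranteed is $(2-\sqrt2)n+\Theta(n/\log n)$. We also find the best
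constant for every other lower bound on the proportion of $\lb$'s in a suffix.
\end{abstract}

\maketitle

\section{Introduction}

Given a word $W$ over the alphabet $\{\la,\lb\}$, we write $|W|$ for its length and
$a(W)$, $b(W)$ for its numbers of $\la$'s and $\lb$'s. A \emph{factor} of $W$ is a
string of consecutive letters. A word is \emph{block-monotone} if it has the form
\begin{equation}\label{eq:form}
\lb^{j_0}\,\la^{i_1}\lb^{j_1}\cdots\la^{i_m}\lb^{j_m}
\qquad\text{with } i_k\le j_k \text{ for } 1\le k\le m,
\end{equation}
and it is \emph{suffix-monotone} if each of its suffixes has at least as many $\lb$'s
as $\la$'s. We let $L(W)$ be the length of a longest block-monotone subsequence of $W$,
and we let $F(n)$ be the minimum of $L(W)$ over all suffix-monotone words of length $n$.

These notions were introduced by Newman and Ruhl \cite{NR} in their work on protein
folding in the hydrophobic--polar model \cite{Dill}. They used long block-monotone
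subsequences to pass the approximation ratio $3/8$ that Hart and Istrail \cite{HI} had
obtained for the cubic lattice. Selecting all of the $\lb$'s shows that $F(n)\ge n/2$,
and the combinatorial theorem behind their algorithm is that
$$
F(n)\ge(2-\sqrt2)\,n\approx 0.5858\,n .
$$
In the other direction, they gave a suffix-monotone word of length $52$ with $L(W)=37$,
a ratio of about $0.7115$, and they left open the problem of finding the best constant.
We know of no later improvement on either side.

Here we solve this problem, and we also find the order of the second term. It costs
little to treat a more general hypothesis. For $0<\alpha<1$, let $F_\alpha(n)$ be the
minimum of $L(W)$ over the words of length $n$ in which every suffix $S$ satisfies
$b(S)\ge\alpha|S|$, so that $F=F_{1/2}$. We put $\alpha_*=1-1/\sqrt2$ and
$$
\gamma(\alpha)=
\begin{cases}
2\alpha(1-\alpha) & \text{if } 0\le\alpha\le\alpha_*,\\
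\alpha+(3-2\sqrt2)(1-\alpha) & \text{if } \alpha_*\le\alpha\le1 .
\end{cases}
$$
The function $\gamma$ is continuous and increasing, and $\gamma(1/2)=2-\sqrt2$.

\begin{theorem}[Guaranteed Selection Length]\label{th:main}
For each $0<\alpha<1$ there is a constant $C_\alpha$ such that
$$
\gamma(\alpha)\,n\le F_\alpha(n)\le\gamma(\alpha)\,n+C_\alpha\frac{n}{\log n}
\qquad\text{for all } n\ge2 .
$$
If $\alpha>\alpha_*$, then there is also a $c_\alpha>0$ such that
$F_\alpha(n)\ge\gamma(\alpha)n+c_\alpha n/\log n$ for all large $n$. In particular,
$$
F(n)=(2-\sqrt2)\,n+\Theta\Bigl(\frac{n}{\log n}\Bigr)\qquad\text{as } n\to\infty .
$$
\end{theorem}

The upper bound comes from a construction in which the suffix condition is set aside
and only the overall density of the letters is prescribed.

\begin{theorem}[Extremal Words of Given Density]\label{th:words}
For each $0<\alpha<1$ and each $n\ge256$ there is a word $V$ of length $n$ such that
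every factor $I$ of $V$ satisfies $\bigl|b(I)-\alpha|I|\bigr|\le3\sqrt n$ and
$$
L(V)\le\gamma(\alpha)\,n+O(n/\log n),
$$
where the implied constant depends only on $\alpha$.
\end{theorem}

One can see where the constants come from by considering a single block. Suppose that
the $\la$'s of a long factor are evenly spread with density $u\ge1/2$. We may take the
$\la$'s from an initial fraction $1-u$ of the factor and the $\lb$'s from the rest.
Compared with taking only the $\lb$'s, this gains
\begin{equation}\label{eq:H}
H(u)=(1-u)(2u-1)
\end{equation}
per letter. The gain per $\la$ is $H(u)/u$, which has the maximum value $3-2\sqrt2$ at
$u=1/\sqrt2$. One does better wherever the density drops abruptly, so in an extremal
word the density should vary slowly at every scale. On the other hand, an evenly mixed
word such as $\la\lb\la\lb\cdots$ is itself block-monotone. As one passes to finer
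scales, the local density must therefore move toward $0$ or $1$, and it must do so in
small steps. We arrange this with a martingale, and we control all possible selections
at once with a Bellman function.

The four-way subdivision that we use is a variant of Kahane's construction of smooth
singular measures \cite{Kahane}. The use of an explicit concave function to control a
martingale is in the tradition of Burkholder \cite{Burk}. Words with structure on many
scales were used for problems on common subsequences by Bukh, Guruswami and H{\aa}stad
\cite{BGH} and by Cs\'oka, Bl\'azsik, Bodor and Lenger \cite{CBBL}. The constant
$2-\sqrt2$ occurs there as well, and Hamai \cite{Hamai} has recently shown that it is
sharp for binary deletion codes. Our proofs use no results from these papers, and they
include a proof of the bound of Newman and Ruhl.

Section \ref{se:words} contains the construction. In Section \ref{se:main} we deduce
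the upper bound of Theorem \ref{th:main} and then prove the lower bounds.

\section{Proof of Theorem \ref{th:words}}\label{se:words}

In this section $\alpha$ is fixed, and constants may depend on it. With $H$ as in
\eqref{eq:H}, we set $H_+=\max\{H,0\}$. On $[0,1]$ this function is $1$-Lipschitz and
satisfies $H_+(u)\le\min\{u,1-u\}$. We also set
$$
w=\max\{1/\sqrt2,\,1-\alpha\},\qquad \tau=(1-w)^2,\qquad T(u)=H(u)+2(u-w)^2 .
$$
Thus $T$ is the tangent line to $H$ at $w$. Since $T(0)=2w^2-1\ge0$ and $T(1)=2\tau$,
we have $T(u)\ge2\tau u$ on $[0,1]$. When $w=1/\sqrt2$ we have $T(u)=(3-2\sqrt2)u$, so
for either value of $w$,
\begin{equation}\label{eq:Tgamma}
\alpha+T(1-\alpha)=\gamma(\alpha).
\end{equation}

\subsection*{A Bellman Function}

For $u\in[0,1]$ and $0<\eps\le2$ we write
$$
x=u-w,\qquad R=\sqrt{x^2+\eps},\qquad y=(R-x)/2,
$$
and we define
\begin{align*}
G_\eps(u)&=T(u)+y^2-x^2+\eps\sqrt u=H(u)+x^2+y^2+\eps\sqrt u,\\
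\Pi_\eps(u)&=\min\{2u,\ 2(1-u),\ G_\eps(u)\},\\
\sigma_\eps(u)&=\kappa\,u(1-u)R^2,\qquad\text{where } \kappa=\tau/1800 .
\end{align*}
Here $\Pi_\eps(u)$ will be a price per letter for a region of density $u$, and
$\sigma_\eps(u)$ will be the step of our martingale. Since $R^2\le3$, we have
$\sigma_\eps(u)\le3\kappa\min\{u,1-u\}$. Moreover, $\sigma_\eps(u)$ is
$4\kappa$-Lipschitz in $u$ and nondecreasing in $\eps$.

At $\eps=0$ one would have $y=\max\{-x,0\}$, and
$0\le\partial(y^2)/\partial\eps=y/(2R)\le1/2$. It follows that
\begin{equation}\label{eq:Geps}
\frac{\partial G_\eps}{\partial\eps}\le\frac32,
\qquad\text{and}\qquad
G_\eps(u)\le T(u)+\frac32\eps\quad\text{for } u\le w .
\end{equation}
It also follows that $y^2-x^2\ge-\max\{x,0\}^2\ge-\tau u$, because $u-w\le(1-w)u$.
Hence
\begin{equation}\label{eq:Glow}
G_\eps(u)\ge\tau u+\eps\sqrt u .
\end{equation}
In particular, $\Pi_\eps\ge0$ and $\Pi_2(u)=2\min\{u,1-u\}$.

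\begin{lemma}[Price Margin]\label{lm:margin}
For all $u\in[0,1]$ and $0<\eps\le2$, we have
$$
\Pi_\eps(u)\ge H_+(u)+600\,\sigma_\eps(u).
$$
\end{lemma}

\begin{proof}
The quantity $600\,\sigma_\eps(u)=(\tau/3)u(1-u)R^2$ is at most $\tau\min\{u,1-u\}$,
and it is also at most $x^2+\eps\sqrt u$. The first bound takes care of the terms $2u$
and $2(1-u)$, and by \eqref{eq:Glow} it shows that $G_\eps\ge600\,\sigma_\eps$. The
second shows that $G_\eps\ge H+600\,\sigma_\eps$.
\end{proof}

\begin{lemma}[Bellman Inequality]\label{lm:bellman}
There is a constant $0<c\le1/10$ with the following property. If
$0<\eps\le\eps'\le\min\{2,\eps+2c\eps^2\}$, $0<u<1$ and $\sigma=\sigma_\eps(u)$, then
$$
\tfrac14\bigl\{2\,\Pi_{\eps'}(u)+\Pi_{\eps'}(u+\sigma)+\Pi_{\eps'}(u-\sigma)\bigr\}
\le\Pi_\eps(u).
$$
\end{lemma}

\begin{proof}
If $\Pi_\eps(u)$ equals $2u$ or $2(1-u)$, the claim holds because these linear
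functions dominate $\Pi_{\eps'}$. We may therefore assume that
$G_\eps(u)<2\min\{u,1-u\}$, and then \eqref{eq:Glow} gives
\begin{equation}\label{eq:cont}
\sqrt u>\eps/2\qquad\text{and}\qquad 1-u>\tau/3 .
\end{equation}

We next bound the curvature of $G_\eps$. From $dy/du=-y/R$ one finds, with $z=x/R$,
that
$$
2-\frac{d^2(y^2)}{du^2}=\frac{(1+z)^2(2-z)}2\ge\frac{(1-z^2)^2}8=\frac{\eps^2}{8R^4}.
$$
Thus $-G_\eps''\ge\eps^2/(8R^4)+\eps/(4u^{3/2})$. Since $\sigma\le\min\{u,R\}$ and $R$
is $1$-Lipschitz, neither $u$ nor $R$ more than doubles on $[u-\sigma,u+\sigma]$.
Taylor's theorem now shows that
\begin{multline*}
G_\eps(u)-\tfrac14\bigl\{2G_\eps(u)+G_\eps(u+\sigma)+G_\eps(u-\sigma)\bigr\}\\
\ge\frac{\sigma^2}4\Bigl(\frac{\eps^2}{128R^4}+\frac{\eps}{12u^{3/2}}\Bigr)
=\frac{\kappa^2(1-u)^2}4\Bigl(\frac{u^2\eps^2}{128}+\frac{\eps\sqrt u\,R^4}{12}\Bigr).
\end{multline*}
By \eqref{eq:cont}, the right side is at least $c'\eps^2$ for a constant $c'>0$. Here
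we use the first term if $u\ge1/2$, and we use the second if $u<1/2$, in which case
$R>1/5$. Finally, \eqref{eq:Geps} gives $\Pi_{\eps'}\le G_{\eps'}\le G_\eps+3c\eps^2$,
so we can take $c=\min\{c'/3,1/10\}$.
\end{proof}

\subsection*{Construction of the Word}

Let $N\ge1$ be the largest integer with $16^N\le\sqrt n$, and set
$$
\eps_k=\bigl(\tfrac12+c(N-k)\bigr)^{-1}\ \text{ for } 0\le k\le N,
\qquad \eps_k=2\ \text{ for } k>N .
$$
Then $\eps_0=O(1/\log n)$. For $k<N$ we have $\eps_{k+1}-\eps_k=c\,\eps_k\eps_{k+1}$,
so $\eps_k\le\eps_{k+1}\le1.2\,\eps_k$ and $\eps_{k+1}\le\eps_k+2c\eps_k^2$.

For $0\le k\le2N$, a \emph{cell of level $k$} is an interval
$[\,i\,4^{2N-k},(i+1)4^{2N-k})$ with $i$ an integer. Each cell of level $k<2N$ is the
union of four \emph{children}. We assign a density $u(Q)\in(0,1)$ to each cell $Q$,
and if $Q$ has level $k$ we write
$$
\sigma(Q)=\sigma_{\eps_k}(u(Q))\qquad\text{and}\qquad\Pi(Q)=\Pi_{\eps_k}(u(Q)).
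$$
Each cell of level $0$ has density $1-\alpha$. If $Q$ has level $k<N$, then its
children, from left to right, have the densities
$$
u(Q),\qquad u(Q)+\sigma(Q),\qquad u(Q)-\sigma(Q),\qquad u(Q).
$$
If $Q$ has level $k\ge N$, then all of its children have density $u(Q)$. In either
case, each child $Q'$ satisfies $\sigma(Q')\le1.2(1+4\kappa)\sigma(Q)\le2\sigma(Q)$.

The cells of level $2N$ are the unit intervals. Let $U_i$ be the sum of the densities
of the unit cells in $[0,i)$. For $1\le i\le n$, we let the $i$th letter of $V$ be
$\la$ if $\lfloor U_i\rfloor>\lfloor U_{i-1}\rfloor$, and we let it be $\lb$ otherwise.

We identify the factors of $V$ with subintervals of $[0,n)$, and we write $\QQ(I)$ for
the partition of a factor $I$ into the maximal cells that it contains. The density of a
cell is the average of the densities of its children, so
\begin{equation}\label{eq:round}
\Bigl|a(I)-\sum_{Q\in\QQ(I)}|Q|\,u(Q)\Bigr|<1 .
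\end{equation}
All but at most $2\cdot16^N$ letters of $I$ lie in cells of $\QQ(I)$ of level $0$.
Hence $\bigl|b(I)-\alpha|I|\bigr|\le3\sqrt n$, which is the first assertion of the
theorem.

\subsection*{Smoothness at Every Scale}

The two outer children of a cell keep its density. This is what allows us to compare
cells that are adjacent but have no recent common ancestor.

\begin{lemma}[Local Regularity]\label{lm:smooth}
For each nonempty factor $K$ of $V$ there are numbers $\bar u\in(0,1)$ and
$\bar\sigma>0$ such that
\begin{equation}\label{eq:smooth}
\sum_{Q\in\QQ(I)}|Q|\,|u(Q)-\bar u|\le75\,\bar\sigma|K|
\qquad\text{for every factor } I\subseteq K,
\end{equation}
and
\begin{equation}\label{eq:sigmasum}
\sum_{Q\in\QQ(K)}|Q|\,\sigma(Q)\ge\tfrac12\,\bar\sigma|K| .
\end{equation}
\end{lemma}

\begin{proof}
We first show that adjacent cells $Q,Q'$ of the same level satisfy
\begin{equation}\label{eq:adj}
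|u(Q)-u(Q')|\le3\sigma(Q).
\end{equation}
Consider the first level at which they lie in different cells. These two cells have the
densities $u(Q)$ and $u(Q')$, since one descends from them to $Q$ and $Q'$ through
outer children. If that level is $0$, the densities are equal. Otherwise the two cells
have a common parent $P$, and $|u(Q)-u(Q')|\le2\sigma(P)$. The Lipschitz bound and the
monotonicity in $\eps$ give $\sigma(Q)\ge(1-4\kappa)\sigma(P)$, and \eqref{eq:adj}
follows.

Now choose $k$ so that $|K|\le4^{2N-k}<4|K|$, or take $k=0$ if $|K|>16^N$. Let $\bar Q$
be a cell of level $k$ that meets $K$, and put $\bar u=u(\bar Q)$ and
$\bar\sigma=\sigma(\bar Q)$. Either $k=0$ or $K$ meets at most two cells of level $k$.
By \eqref{eq:adj}, every cell $Q$ of level $k$ that meets $K$ therefore has
$|u(Q)-\bar u|\le3\bar\sigma$ and $\sigma(Q)\le2\bar\sigma$. The step at most doubles
from one level to the next, so every cell $Q$ of level $k+j$ that meets $K$ has
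$|u(Q)-\bar u|\le3\cdot2^j\bar\sigma$.

The cells of $\QQ(I)$ have level at least $k$. For $j\ge1$, at most six of them have
level $k+j$, since the parent of each contains an endpoint of $I$ in its interior.
These cells have total length at most $24\cdot4^{-j}|K|$. The sum in \eqref{eq:smooth}
is thus at most
$$
3\bar\sigma|K|+\sum_{j\ge1}72\cdot2^{-j}\bar\sigma|K|=75\,\bar\sigma|K| .
$$
Finally, each $Q\in\QQ(K)$ has $\sigma(Q)\ge\bar\sigma-4\kappa|u(Q)-\bar u|$, so
\eqref{eq:sigmasum} follows from \eqref{eq:smooth} and $300\kappa\le1/2$.
\end{proof}

\subsection*{Paying for the Blocks}

For a factor $K$ of $V$ we define
$$
\price(K)=\sum_{Q\in\QQ(K)}|Q|\,\Pi(Q),
$$
and for consecutive factors $I,J$ we define the \emph{gain}
$$
g(I,J)=\min\{a(I),b(J)\}-b(I).
$$

\begin{lemma}[Gain of a Single Block]\label{lm:gain}
If $K=IJ$ is a nonempty factor of $V$, then $g(I,J)\le\price(K)+2$.
\end{lemma}

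\begin{proof}
For every $u\in[0,1]$ we have
$$
\min\{u|I|,(1-u)|J|\}-(1-u)|I|\le H_+(u)|K| .
$$
This is clear if $u\le1/2$. If $u>1/2$, it follows by bounding the minimum by the
average of its two terms with the weights $2-2u$ and $2u-1$.

Take $\bar u$ and $\bar\sigma$ from Lemma \ref{lm:smooth}. By \eqref{eq:round} and
\eqref{eq:smooth}, the counts $a(I)$, $b(I)$ and $b(J)$ are within
$75\,\bar\sigma|K|+1$ of $\bar u|I|$, $(1-\bar u)|I|$ and $(1-\bar u)|J|$,
respectively. Therefore
$$
g(I,J)\le H_+(\bar u)|K|+150\,\bar\sigma|K|+2 .
$$
On the other hand, Lemma \ref{lm:margin}, the Lipschitz bound for $H_+$, and the
inequalities \eqref{eq:smooth} and \eqref{eq:sigmasum} give
\[
\price(K)\ge H_+(\bar u)|K|-75\,\bar\sigma|K|+300\,\bar\sigma|K| . \qedhere
\]
\end{proof}

Now consider any subsequence of $V$ of the form \eqref{eq:form}. We can write
$V=J_0I_1J_1\cdots I_mJ_m$, where the run $\la^{i_k}$ is taken from $I_k$ and the run
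$\lb^{j_k}$ is taken from $J_k$. Since $j_k\le b(J_k)$ and
$i_k\le\min\{a(I_k),b(J_k)\}$, the length of the subsequence is at most
\begin{equation}\label{eq:total}
b(V)+\sum_{k=1}^m g(I_k,J_k).
\end{equation}

At most $n/4^N+1=O(n^{3/4})$ cells of level $N$ meet $[0,n)$. Hence only $O(n^{3/4})$
of the factors $I_kJ_k$ fail to lie in a single cell of level $N$, and to each of these
we apply Lemma \ref{lm:gain}. The factors $I_kJ_k$ that lie in a given cell $Q$ of
level $N$ are consecutive. If $K$ is their union, their total gain is at most
$$
\min\{a(K),b(K)\}\le|K|\min\{u(Q),1-u(Q)\}+1\le\price(K)+1 ,
$$
because every cell inside $Q$ has the price $\Pi_2(u(Q))$ per letter. Thus, up to an
error $O(n^{3/4})$, the sum in \eqref{eq:total} is bounded by the total price of a
family of disjoint factors of $V$.

By Lemma \ref{lm:bellman}, the sum of $|Q'|\,\Pi(Q')$ over the children $Q'$ of a cell
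$Q$ is at most $|Q|\,\Pi(Q)$; from level $N$ on there is equality. Since prices are
nonnegative, the same bound holds for any family of disjoint cells inside $Q$. We apply
this to the cells of level $0$ that meet $[0,n)$, and we find from \eqref{eq:Geps} that
the total price is at most
$$
(n+16^N)\,\Pi_{\eps_0}(1-\alpha)\le n\,T(1-\alpha)+O(n/\log n).
$$
Since $b(V)\le\alpha n+3\sqrt n$, the bound \eqref{eq:total} and the identity
\eqref{eq:Tgamma} complete the proof of Theorem \ref{th:words}.

\section{Proof of Theorem \ref{th:main}}\label{se:main}

\subsection*{Proof of the Upper Bound}

We may assume that $n$ is large. Let $W$ be obtained from the word $V$ of Theorem
\ref{th:words} by replacing its last $m=\lceil3\sqrt n/(1-\alpha)\rceil$ letters with
$\lb$'s. Every suffix $S$ of $W$ with $|S|\ge m$ has
$b(S)-\alpha|S|\ge(1-\alpha)m-3\sqrt n\ge0$, and the shorter suffixes contain only
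$\lb$'s. Thus $W$ is admissible for $F_\alpha(n)$.

From a block-monotone subsequence of $W$ we obtain one of $V$ by deleting the letters
taken from the last $m$ positions, together with at most $m$ letters of the last run of
$\la$'s. Hence $L(W)\le L(V)+2m\le\gamma(\alpha)n+O(n/\log n)$.

\subsection*{Arches}

For the lower bounds we put $t=\sqrt2-1$, so that $t^2=3-2\sqrt2=1-2t$, and we define
the \emph{excess} of a word by
$$
X(W)=L(W)-b(W)-t^2a(W).
$$
A concatenation of block-monotone words is block-monotone, so $L$ and $X$ are
superadditive under concatenation. We always have $X(W)\ge-t^2a(W)$.

We call a nonempty word an \emph{arch} if the proportion of $\la$'s in each nonempty
prefix is at least the proportion in the whole word. Every word is a concatenation of
arches whose proportions of $\la$'s increase from left to right. One obtains these by
cutting at the vertices of the greatest convex minorant of the function that counts the
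$\la$'s in a prefix, a device familiar from fluctuation theory \cite{Spitzer}. We call
these arches the \emph{faces} of the word. An upper bound on the proportion of $\la$'s
in all suffixes, or a lower bound on the proportion in all prefixes, holds for all
faces.

Let $W$ be an arch that contains both letters. We put
$$
r=b(W)/a(W),\qquad s=r-t,\qquad h(Y)=r\,a(Y)-b(Y),
$$
where $Y$ is any factor of $W$. The function $h$ is additive and $h(W)=0$. It is
nonnegative on the prefixes of $W$ and nonpositive on the suffixes.

\begin{lemma}[Excess of a Balanced Block]\label{lm:block}
Let $IJ$ be a factor of $W$ with $a(I)=b(J)=A$, and put $p=h(I)$ and $q=-h(J)$. Then
\begin{equation}\label{eq:block}
X(IJ)\ge p+\frac{t^2}{r}\,q-\frac{s^2}{r}\,A .
\end{equation}
\end{lemma}

\begin{proof}
The subsequence $\la^A\lb^A$ gives $X(IJ)\ge A-b(I)-t^2A-t^2a(J)$. We substitute
$b(I)=rA-p$ and $a(J)=(A-q)/r$, and we note that $1-t^2-r-t^2/r=-(r-t)^2/r$.
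\end{proof}

Any word $K$ can be written as $IJ$ with $a(I)=b(J)$; one simply takes $|I|=b(K)$ and
$|J|=a(K)$. We call this the \emph{balanced cut} of $K$. For the arch $W$ itself, the
balanced cut has $p=q\ge0$ and $A\le a(W)$, so
\begin{equation}\label{eq:base}
X(W)\ge-s^2a(W)/r .
\end{equation}

\subsection*{Selection at a Peak}

To improve on \eqref{eq:base}, we select one block near the top of the arch and then
treat the faces of what remains by induction. The next lemma says that the block can be
chosen so that these faces are not much steeper than the block can pay for.

\begin{lemma}[Peak Decomposition]\label{lm:peak}
Let $W$ be an arch that contains both letters, and let $0<\eta<r$. There is a
factorization $W=PIJS$, where $P$ and $S$ may be empty, such that
\begin{equation}\label{eq:peak}
A=a(I)=b(J)\ge1,\qquad p=h(I)\ge0,\qquad q=-h(J)\ge0,
\end{equation}
and such that
\begin{equation}\label{eq:left}
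\eta A\le p\quad\text{and}\quad h(P')\le\eta\,a(P')\ \text{ for every suffix $P'$ of $P$.}
\end{equation}
If also $\eta<1/100$, there is a factorization that satisfies \eqref{eq:peak} and the
following three conditions:
\begin{enumerate}
\item[(i)] $\eta A\le p+q/100$;
\item[(ii)] $h(P')\le\eta\,a(P')+q/50$ for every suffix $P'$ of $P$;
\item[(iii)] $-h(S')\le100\eta\,b(S')+200p$ for every prefix $S'$ of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W=W_1W_2$, where $W_1$ is a prefix that maximizes $h$. Then $h\ge0$ on the
suffixes of $W_1$ and $h\le0$ on the prefixes of $W_2$. The maximum is positive, since
$W$ begins with $\la$. Hence both parts are nonempty, $W_1$ ends with $\la$, and $W_2$
begins with $\lb$.

Write $W_1=PI^*$, where $I^*$ maximizes $h-\eta a$ among the suffixes of $W_1$. The
maximum is positive, so $a(I^*)\ge1$. By maximality, $h\le\eta a$ on the suffixes of
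$P$ and $h\ge\eta a$ on the prefixes of $I^*$. If $a(I^*)\le b(W_2)$, we take $I=I^*$
and let $J$ be a prefix of $W_2$ with $b(J)=a(I^*)$. Otherwise we let $IJ$ be the
balanced cut of $I^*W_2$. In that case $S$ is empty, $J$ is a suffix of $W$, and $I$ is
a prefix of $I^*$, since $|I|=b(I^*)+b(W_2)<|I^*|$. In both cases \eqref{eq:peak} and
\eqref{eq:left} hold. We call this the \emph{left factorization}.

Now suppose that $\eta<1/100$. The \emph{right factorization} is the mirror image.
Write $W_2=J^*S$, where $J^*$ maximizes $-h-100\eta b$ among the prefixes of $W_2$. If
$b(J^*)\le a(W_1)$, we take $J=J^*$ and let $I$ be a suffix of $W_1$ with
$a(I)=b(J^*)$. Otherwise we let $IJ$ be the balanced cut of $W_1J^*$, so that $P$ is
empty and $J$ is a suffix of $J^*$. As before \eqref{eq:peak} holds, and now
$100\eta A\le q$ and $-h\le100\eta b$ on the prefixes of $S$.

If $-h(J^*)\le100\,h(I^*)$, we use the left factorization. It satisfies (i) and (ii).
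For (iii) we may assume that $S$ is nonempty. Then $I=I^*$ and $JS'$ is a prefix of
$W_2$, so the maximality of $J^*$ gives
$$
-h(S')\le-h(JS')\le100\eta\{A+b(S')\}-h(J^*)\le100\eta\,b(S')+200p .
$$
If $-h(J^*)>100\,h(I^*)$, we use the right factorization. It satisfies (i) and (iii).
For (ii) we may assume that $P$ is nonempty. Then $J=J^*$ and $P'I$ is a suffix of
$W_1$, so
\[
h(P')\le h(P'I)\le\eta\{a(P')+A\}+h(I^*)\le\eta\,a(P')+q/50 . \qedhere
\]
\end{proof}

\subsection*{A Second Bellman Inequality}

For $\delta>0$ we define
$$
\varphi(s)=\delta^2-5\max\{\delta-s,0\}^2 .
$$
This function is nondecreasing, it equals $\delta^2$ for $s\ge\delta$, and its
derivative is $10$-Lipschitz.

\begin{proposition}[Excess of an Arch]\label{pr:arch}
There are absolute constants $\delta_0>0$ and $C$ such that, for $0<\delta\le\delta_0$,
every arch $W$ with $a(W)\ge1$ satisfies
$$
X(W)\ge a(W)\bigl\{\varphi(s)-C\delta^4\log_2a(W)\bigr\},
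\qquad\text{where } s=\frac{b(W)}{a(W)}-t .
$$
\end{proposition}

\begin{proof}
We take $C=2\cdot10^8$, and we argue by induction on $|W|$. There are three cases, and
the first includes the one-letter arch $\la$.

\smallskip\noindent\emph{Case 1: $s\le0$.}
Here $\varphi(s)\le-5s^2$. If $r\ge1/5$, the claim follows from \eqref{eq:base}. If
$r<1/5$, then $5s^2>t^2$, and it follows from $X(W)\ge-t^2a(W)$.

\smallskip
In the other two cases we use a factorization $W=PIJS$ that satisfies \eqref{eq:peak}.
Since $r>t$, we have $a(IJ)\le A+A/r\le4A$. The faces $Y$ of $P$ and $S$ are shorter
than $W$. We put
$$
\Phi(Y)=a(Y)\,\varphi\bigl(s-h(Y)/a(Y)\bigr),
$$
with $\Phi(Y)=0$ if $a(Y)=0$, and we put $m=\min\{a(P),a(S)\}$. Since $m\le a(W)/2$,
the sum of $a(Y)\log_2a(Y)$ over these faces is at most $a(W)\log_2a(W)-m$. By
superadditivity and the induction hypothesis, it is therefore enough to show that
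\begin{equation}\label{eq:goal}
X(IJ)+\sum_Y\Phi(Y)+C\delta^4m\ge a(W)\varphi(s).
\end{equation}

\smallskip\noindent\emph{Case 2: $s>2\delta$.}
We use a factorization that satisfies \eqref{eq:left} with $\eta=s-\delta$. Every
suffix $Y$ of $P$ or of $S$ has $b(Y)\ge(t+\delta)a(Y)$, so the same is true of every
face, and $\Phi(Y)=\delta^2a(Y)$. For small $\delta$, Lemma \ref{lm:block} gives
$$
X(IJ)\ge A\Bigl(s-\delta-\frac{s^2}{r}\Bigr)=A\Bigl(\frac{ts}{t+s}-\delta\Bigr)
\ge\frac{\delta A}2\ge\delta^2a(IJ),
$$
and \eqref{eq:goal} follows.

\smallskip\noindent\emph{Case 3: $0<s\le2\delta$.}
We put $\eta=28\delta^2$, and we assume that $\delta$ is so small that $r\le1/2$ and
$200\eta\le1/2$. We use a factorization that satisfies (i)--(iii), and we compare
$\Phi$ with the additive function
$$
\Lambda(Y)=\varphi(s)\,a(Y)-\varphi'(s)\,h(Y).
$$
We have $\Lambda(W)=a(W)\varphi(s)$ and $0\le\varphi'(s)\le10\delta$.

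The block has a surplus over $\Lambda$. Indeed, $\Lambda(IJ)\le4\delta^2A+10\delta q$,
while Lemma \ref{lm:block} gives $X(IJ)\ge p+q/3-10\delta^2A$. By (i) we have
$14\delta^2A\le p/2+q/200$, so for small $\delta$,
\begin{equation}\label{eq:surplus}
X(IJ)-\Lambda(IJ)\ge p/2+q/4 .
\end{equation}

We now bound the deficits $D(Y)=\Lambda(Y)-\Phi(Y)$ of the faces. Taylor's theorem
gives $D(Y)\le5h(Y)^2/a(Y)$ when $a(Y)\ge1$, and the monotonicity of $\varphi$ gives
$D(Y)\le10\delta|h(Y)|$ when $h(Y)\le0$. We let $M=h(PI)$, so that $h(P)\le M$ and
$|h(S)|\le M$.

For the faces of $P$, the slopes $\Delta=h(Y)/a(Y)$ lie in $[0,r]$ and increase from
left to right. The faces with $\Delta>\eta$ therefore make up a suffix of $P$. From
$\Delta^2\le\eta\Delta+r\max\{\Delta-\eta,0\}$ and (ii) we get
\begin{equation}\label{eq:defP}
\sum_{Y\text{ face of }P}D(Y)\le5\eta\,h(P)+5r\,\frac q{50}\le5\eta M+\frac q{20}.
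\end{equation}

For the faces of $S$ we have $h(Y)\le0$, and the ratios $|h(Y)|/b(Y)$ decrease from
left to right. The faces with $|h(Y)|>200\eta\,b(Y)$ therefore make up a prefix $S'$ of
$S$. By (iii) we have $|h(S')|\le|h(S')|/2+200p$, so the total deficit of these faces
is at most $10\delta\cdot400p$. Each of the other faces has $b(Y)\le a(Y)/2+|h(Y)|$,
and hence $|h(Y)|\le200\eta\,a(Y)$ and $D(Y)\le1000\eta|h(Y)|$. Thus
\begin{equation}\label{eq:defS}
\sum_{Y\text{ face of }S}D(Y)\le4000\,\delta p+1000\,\eta M .
\end{equation}

It remains to bound $M$. Taking $P'=P$ in (ii) gives $M\le p+q+\eta\,a(P)$. Taking
$S'=S$ in (iii), and using $b(S)\le a(S)+M$, gives
$M\le q+200p+100\eta\{a(S)+M\}$. Together these show that
$$
M\le400(p+q)+200\,\eta m .
$$
By \eqref{eq:defP} and \eqref{eq:defS}, the total deficit is therefore at most
$$
q/20+O(\delta)(p+q)+201000\,\eta^2m ,
$$
where the implied constant is absolute. For small $\delta$ the first two terms are
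covered by the surplus \eqref{eq:surplus}, and the third is at most $C\delta^4m$. This
proves \eqref{eq:goal}.
\end{proof}

\subsection*{Proof of the Lower Bounds}

Let $Y$ be an arch in which the proportion of $\lb$'s is $\beta$. We claim that
$L(Y)\ge\gamma(\beta)|Y|$. If $\beta\le\alpha_*$, we take the balanced cut $Y=IJ$. Here
$|I|=\beta|Y|$, so
$$
L(Y)\ge2a(I)\ge2(1-\beta)\beta|Y| .
$$
If $\alpha_*<\beta<1$, then $b(Y)/a(Y)>\alpha_*/(1-\alpha_*)=t$. Letting $\delta\to0$
in Proposition \ref{pr:arch} gives $X(Y)\ge0$, which is the claim. The case $\beta=1$
is trivial.

Now let $W$ be a word of length $n$ in which every suffix has a proportion at least
$\alpha$ of $\lb$'s. The same is true of its faces. Since $\gamma$ is increasing and
$L$ is superadditive, we obtain $L(W)\ge\gamma(\alpha)n$.

Finally, suppose that $\alpha>\alpha_*$, and choose $\delta^2=1/(2C\log_2n)$. For large
$n$ we have $\delta\le\delta_0$ and $\delta\le\alpha/(1-\alpha)-t$. Proposition
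\ref{pr:arch} then gives $X(Y)\ge\delta^2a(Y)/2$ for every face $Y$ of $W$. Since
$a(W)\le(1-\alpha)n$ and $t^2+\delta^2/2<1$, we conclude that
$$
L(W)\ge b(W)+\Bigl(t^2+\frac{\delta^2}2\Bigr)a(W)
\ge\gamma(\alpha)\,n+\frac{1-\alpha}{4C}\cdot\frac n{\log_2n}.
$$
This completes the proof of Theorem \ref{th:main}.

\section{Remarks on the Method and Further Questions}

The two halves of the argument describe the same bottleneck. Suppose that a word allows
an excess of only $\eps$ per letter. Informally, a region whose density of $\la$'s is
$1/\sqrt2-x$ can then change its density by only about $x^2+\eps$ from one scale to the
next. A martingale with steps of this size needs about $1/\eps$ steps to cross the
window $0\le x\le\sqrt\eps$, and a word of length $n$ offers only about $\log n$
scales. Lemma \ref{lm:bellman} shows that this many steps suffice, and Proposition
\ref{pr:arch} shows that they are needed. The slow convergence also helps to explain
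why short examples stay so far above the limiting constant.

For protein folding, Theorem \ref{th:main} shows that the algorithm of \cite{NR} cannot
be improved by raising the worst-case constant in its subsequence step. The theorem
says nothing about other ways of folding a string.

Two questions remain. We do not know whether $\{F(n)-(2-\sqrt2)n\}(\log n)/n$ has a
limit, and we have made no effort to optimize the constants. Also, for
$\alpha\le\alpha_*$ our results place the second term of $F_\alpha(n)$ between $0$ and
$O(n/\log n)$, but they do not determine its order.

\end{document}
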